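\documentclass[aps,prb,twocolumn,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Di}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exceptional points of quantum spin chains:\\ exact count, braiding and accumulation at the Hermitian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic local Hamiltonian $H_0+zV$ on $L$ spins has exactly $N(N-1)$ exceptional points, where $N=2^L$, and that loops around them generate every permutation of the levels. We then show that these points approach the real axis exponentially fast, without assuming ergodicity. For a strictly local random chain this holds for the mean density. For an arbitrary chain with an exponentially weak Gaussian perturbation it holds near every point of a real interval, with overwhelming probability. In the latter setting and in the unitary class, the mean number of exceptional points within a distance $y$ of the axis is at least $N^2y\min(1,\sqrt N y)$, up to powers of $L$ and of the perturbation strength. The mean density therefore extends down to $2^{-5L/4}$, below the gap $2^{-L}$ inferred from numerics. The exponents are optimal: we obtain the exact distribution for pairs of Gaussian unitary or orthogonal matrices of any size. The orthogonal case proves a conjecture of Gr\o sfjeld, Shapiro and Zarembo.
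\end{abstract}
\maketitle

\section{Introduction}

When a parameter of a Hermitian Hamiltonian is made complex, its levels meet at exceptional points (EPs) \cite{Kato,Heiss}. These branch points limit the convergence of perturbation theory and determine how the eigenvalues braid. They have long been linked to level repulsion, in random-matrix and collective models \cite{ZVW,HeissSannino,Stransky}. Luitz and Piazza \cite{LP} brought this picture to local many-body systems. From exact diagonalization of an ergodic spin chain with $N=2^L$ states they concluded that there is an EP for each pair of levels, that the spectrum forms one Riemann surface, and that the EPs are separated from the real axis by a gap of order $2^{-L}$.

To our knowledge none of these statements has been proved for a local many-body Hamiltonian. Generic chains are known to have no degeneracies or resonances at a fixed real parameter \cite{KLW,Lee}, and irreducibility of spectral curves has been studied for Jacobi matrices \cite{ShapiroJacobi,Watanabe}. More is known for a pair of random matrices \cite{SZ,GSZ}. Shapiro \cite{Shapiro} recently proved that for the Gaussian unitary ensemble (GUE) the EPs become uniform on the Riemann sphere as $N\to\infty$. This limit does not resolve the vicinity of the real axis. Exact laws for the GUE and for the orthogonal ensemble (GOE) were available only for $N=2$, and uniformity for the GOE remained a conjecture even at large $N$ \cite{GSZ,Shapiro}.

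Here we prove the counting and the braiding for generic local chains \emph{of every length}. We prove exponential accumulation \emph{without any hypothesis on thermalization}, in the mean for a strictly local ensemble and with overwhelming probability for any chain with an exponentially weak random perturbation. For the perturbed chains we also find lower bounds on the density of EPs with optimal exponents. In the unitary class they involve two scales, $2^{-L/2}$ and $2^{-5L/4}$, and the mean number of EPs inside the proposed gap $2^{-L}$ is exponentially large. Optimality follows from an exact solution of the GUE and GOE problems at every $N$.

\section{Model}
\label{sec:model}

We consider $L$ spins $\frac12$ and a pencil
\begin{equation}
H(z)=H_0+zV,\qquad z\in\mathbb C,
\end{equation}
with Hermitian $H_0$ and $V$. Its degeneracies are the zeros of $\Di(H(z))$. Here the discriminant
\begin{equation}
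\Di(X)=\prod_{i<j}\lambda_{ij}^2,\qquad \lambda_{ij}=\lambda_i-\lambda_j,
\end{equation}
of a matrix $X$ with eigenvalues $\lambda_i$ is a homogeneous polynomial of degree $d=N(N-1)$ in the entries.

The smallest family we use is the mixed-field Ising chain
\begin{equation}
K_L=\sum_{j=1}^L(a_j\sigma^x_j+b_j\sigma^z_j)+\sum_{j=1}^{L-1}J_j\sigma^z_j\sigma^z_{j+1}.
\label{eq:ising}
\end{equation}
We call a real vector space of Hermitian operators \emph{admissible} if it contains all operators \eqref{eq:ising} with real couplings. Examples are this family itself, all nearest-neighbour Hamiltonians on a chain, ring or rectangular lattice, and all real symmetric or all Hermitian matrices.

To treat a prescribed chain, such as that of Ref.~\onlinecite{LP}, we add a weak perturbation (cf.\ Ref.~\onlinecite{APSSS}):
\begin{equation}
H_\eps(z)=H(z)+\eps(A+zB),\qquad 0<\eps\le1 .
\label{eq:pert}
\end{equation}
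The matrices $A$ and $B$ are independent, with density $\propto\exp(-\beta N\tr A^2/4)$. They are GUE matrices for $\beta=2$. They are GOE matrices for $\beta=1$, in which case $H_0$ and $V$ are taken real. One has $\|A\|,\|B\|\le3$ except with probability $Ce^{-cN}$ \cite{AGZ}. We fix $\Lambda\ge\max(1,\|H_0\|+\|V\|)$ and set
\begin{equation}
\kappa=\Lambda/\eps .
\end{equation}
For a local chain $\Lambda=O(L)$. The choice $\eps=2^{-aL}$ is allowed, and then \eqref{eq:pert} is a chain with an exponentially small long-range tail.

Throughout, $I\subset[-1,1]$ is a fixed interval of length $|I|>0$, and $n_I(y)$ is the mean number of EPs with $\Re z\in I$ and $|\Im z|<y$. The positive constants $c,C$ depend at most on $I$ and may change from line to line.

\section{Proliferation and braiding of exceptional points}
\label{sec:braiding}

The degree of $\Di$ allows up to $N(N-1)$ EPs. Locality could lower this number, since a chain has only $O(L)$ couplings. For independent spins, for instance, there are only $2L$ branch points. Generic interactions remove all such coincidences.

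\begin{theorem}
\label{th:generic}
Let $L\ge1$ and let $\mathcal W$ be admissible. For all $(H_0,V)\in\mathcal W\times\mathcal W$ outside the zero set of a nonzero polynomial, the following holds.

(a) $H(z)$ is degenerate at exactly $N(N-1)$ points, none of them real. At each of them exactly two levels meet, in a Jordan block and with a square-root branch point.

(b) The spectrum is one smooth connected Riemann surface of genus $(N-1)(N-2)/2$, and closed loops in $z$ realize all $N!$ permutations of the levels.
\end{theorem}

The main step is to show that $\Di$, restricted to $\mathcal W$, has no repeated factor. We do this in Appendix~\ref{app:generic} by attaching one spin at a time. The theorem then follows from a short argument.

A homogeneous polynomial without repeated factors has $d$ simple zeros on a generic line, and $\Di(V)\ne0$ generically. These are polynomial conditions, so they hold for generic real $(H_0,V)$. Expand the eigenvalues in Puiseux series at a zero $z_0$. A cycle of $k$ eigenvalues contributes at least $k-1$ to the order of the zero, and two cycles with the same limit contribute at least two. A simple zero therefore consists of a single pair
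\begin{equation}
\lambda_\pm=m(z)\pm\tfrac12\sqrt{q(z)},\qquad q(z_0)=0\ne q'(z_0).
\end{equation}
If the corresponding $2\times2$ block were scalar at $z_0$, then $q$ would vanish to second order. Hence it is a Jordan block, and $z_0$ is not real. This proves (a).

The curve $\det(\lambda-H(z))=0$ is smooth at these points, at simple eigenvalues, and at infinity because $\Di(V)\ne0$. A smooth projective plane curve of degree $N$ is connected and has genus $(N-1)(N-2)/2$ \cite{GH}. The monodromy group is thus transitive. It is generated by transpositions, so it is the symmetric group $S_N$. This proves (b).

In particular, (a) and (b) hold almost surely for \eqref{eq:pert}. They also hold for the chain of Ref.~\onlinecite{LP} after a generic, arbitrarily small change of its local couplings.

\section{Accumulation at the real axis}
\label{sec:accumulation}

The argument for the gap in Ref.~\onlinecite{LP} assumes that each avoided crossing produces a nearby EP, even in the presence of exponentially many others. This assumption can be replaced by an inequality.

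Let $x$ be real, and suppose $\|H(z)\|\le M/2$ in the disc $|z-x|<r$. For two levels $E_n,E_m$ of $H(x)$, let $s=|E_n-E_m|$ be their distance and $v=|V_{nn}-V_{mm}|$ their relative velocity. We call the pair \emph{fast} if
\begin{equation}
rv>2s\log(M/s).
\label{eq:fast}
\end{equation}

\begin{lemma}
\label{lem:fast}
For a pencil as in Theorem~\ref{th:generic}, $k$ disjoint fast pairs force at least $k/2$ EPs in the disc.
\end{lemma}

\begin{proof}
If the disc contains $l$ EPs, its monodromy is generated by $l$ transpositions and moves at most $2l$ levels. Two levels that are not moved are holomorphic in the disc. They never meet there, because every degeneracy is a branch point. Thus $u=\log(M/|E_n-E_m|)$ is harmonic and nonnegative. Harnack's inequality gives $v/s\le|\nabla u(x)|\le2u(x)/r$, so the pair is not fast. Every fast pair therefore contains a moved level, and $k\le2l$.
\end{proof}

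The same proof shows, for any pencil, that one fast pair forces a degeneracy in the disc. Eigenstate thermalization \cite{Srednicki} suggests $s\sim N^{-1}$ and $v\sim N^{-1/2}$, which would give $r\sim N^{-1/2}$ up to powers of $L$. The next two results, proved in Appendix~\ref{app:accumulation}, need no such input.

\begin{theorem}
\label{th:local}
Let $L\ge2$, and let $H_0$ and $V$ be Ising chains \eqref{eq:ising} with independent standard Gaussian couplings. For $0<y\le|I|/3$,
\begin{equation}
n_I(y)\ge c\,\frac{2^Ly}{\log(L/y)} .
\end{equation}
\end{theorem}

In this strictly local ensemble the mean number of EPs is thus exponentially large at any distance $2^{-aL}$ with $a<1$, and it exceeds one already at $y=CL2^{-L}$.

\begin{theorem}
\label{th:whp}
Let $H_0$ and $V$ be arbitrary, and suppose $r=250\,\kappa L/\sqrt N\le1$. With probability at least $1-Ce^{-cN}$, every disc of radius $2r$ centred on $[-1,1]$ contains at least $N/16$ EPs of $H_\eps$.
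\end{theorem}

For a local chain and $\eps=2^{-aL}$ with $a<\frac12$, the radius is $O(L^22^{-(1/2-a)L})$. The failure probability is doubly exponentially small in $L$.

\section{Statistics of exceptional points}
\label{sec:statistics}

We now turn to the density of EPs as a function of the distance from the axis. It obeys lower bounds in which the chain enters only through its norm.

\begin{theorem}
\label{th:density}
Let $H_0$ and $V$ be arbitrary, $\kappa\le N^{1/8}$, and $L\ge C$. The EPs of $H_\eps$ satisfy the following.

(a) For $\beta=1,2$ and $N^{-3}\le y\le N^{-1/2}$,
\begin{equation}
n_I(y)\ge c\,\frac{N^{(3+\beta)/2}\,y^\beta}{\kappa^{3\beta+5}L^{\beta+1}} .
\label{eq:near}
\end{equation}

(b) For $\beta=2$ and $C\kappa\sqrt{L/N}\le y\le c/\kappa^2$,
\begin{equation}
n_I(y)\ge c\,N^2y/\kappa^2 .
\label{eq:far}
\end{equation}
\end{theorem}

The proofs are in Appendices~\ref{app:gaps} and~\ref{app:potential}. Since $n_I$ is increasing, for $\beta=2$ the two bounds combine to
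\begin{equation}
n_I(y)\ge c\,\frac{N^2y\min(1,\sqrt Ny)}{\kappa^{12}L^4},\quad N^{-3}\le y\le1 .
\label{eq:combined}
\end{equation}
For a local chain with $\eps=2^{-o(L)}$, the mean count reaches one by $y=2^{-(5/4-o(1))L}$ in the unitary class and by $y=4^{-(1-o(1))L}$ in the orthogonal class. Even for $\beta=2$ and $\eps=2^{-aL}$ with $a<1/22$, it is exponentially large at $y=2^{-L}$. The powers of $N$ and $y$ in \eqref{eq:near} are those suggested by the two-level theory of avoided crossings in random matrices \cite{Wilkinson}. Here they are proved around any deterministic Hamiltonian.

To see that these powers cannot be improved, we solve the case $H_0=V=0$. Following Ref.~\onlinecite{GSZ}, we use the height $2\Im z/(1+|z|^2)$ on the Riemann sphere. Let $\mathcal N(Y)$ be the mean number of EPs whose height lies in $(-Y,Y)$. With $\gamma_k=\binom{2k}{k}4^{-k}$, define
\begin{align}
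f_k(Y)&=Y\sum_{j=0}^k\gamma_j(1-Y^2)^j,\\
C^{ij}_m&=\sqrt{\frac{m!\,(i+j-m)!}{2^{i+j}\,i!\,j!}}\;[u^m](1+u)^i(1-u)^j,\\
w_k&=\frac4{N(N-1)}\sum_{0\le i<j<N}\big(C^{ij}_{2k+1}\big)^2 .
\end{align}
Here $[u^m]$ extracts a coefficient, and $C^{ij}_m=0$ for $m>i+j$. The weights $w_k$ sum to one.

\begin{theorem}
\label{th:exact}
For the pencil $A+zB$ of any size $N\ge2$:

(a) For the GOE, the mean density of EPs in the $z$ plane is exactly
\begin{equation}
\rho_{\rm EP}(z)=\frac{N(N-1)}{\pi(1+|z|^2)^2}.
\end{equation}

(b) For the GUE,
\begin{equation}
\mathcal N(Y)=N(N-1)\,Y\sum_{k=0}^{N-2}w_kf_k(Y).
\label{eq:gue}
\end{equation}
In particular, $\mathcal N(Y)\le N^2Y\min(1,\sqrt{2N}\,Y)$.

(c) For the GUE, if $N\to\infty$ and $\sqrt NY\to u>0$, then
\begin{equation}
\frac{\mathcal N(Y)}{N^2Y}\to\E\operatorname{erf}(uR/2),
\label{eq:scaling}
\end{equation}
where $R$ is the distance between two independent uniform points of the unit disc. If instead $\sqrt NY\to0$, then
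\begin{equation}
\mathcal N(Y)\sim\frac{128}{45\pi^{3/2}}\,N^{5/2}Y^2 .
\label{eq:onset}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. Part (a) is Conjecture~1 of Ref.~\onlinecite{GSZ}. Equation~\eqref{eq:gue} gives the known result $2Y^2$ for $N=2$, and $(27Y^2-3Y^4)/4$ for $N=3$. The right side of \eqref{eq:scaling} tends to one as $u\to\infty$, which matches the uniform limit of Ref.~\onlinecite{Shapiro}. The crossover occurs at the scale of weak non-Hermiticity \cite{FKS}.

Parts (a) and (b) show that Theorem~\ref{th:density} is sharp up to the factors of $\kappa$ and $L$. Up to these factors, \emph{no chain has fewer EPs near the real axis than a pair of GUE matrices}, once it is perturbed as in \eqref{eq:pert}. By Markov's inequality, a GUE pencil has with high probability no EP at heights $|Y|\ll N^{-5/4}$.

\section{Discussion and Outlook}

The picture proposed in Ref.~\onlinecite{LP} thus holds in a precise form. The number of EPs is maximal, the levels are permuted in all possible ways, and exponentially many EPs lie exponentially close to the Hermitian limit. In the solvable unitary case, however, there is no single gap. The density is depleted below $2^{-L/2}$, vanishes linearly at the axis, and accounts for one EP at $2^{-5L/4}$. In the orthogonal case it is not depleted at all.

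Ergodicity is not used in any of the proofs, but some genericity is necessary. Take the interacting operator $O=\sum_{j<L}\sigma^+_j(1+g\sigma^z_{j+1})$ and the pencil $H(z)=(1+iz)O+(1-iz)O^\dagger$. Since $O$ raises the magnetization by one step, $H(z)$ is similar to $\sqrt{1+z^2}\,H(0)$ for $z\ne\pm i$. Its only branch points are $\pm i$, for every $L$.

Our results have three limits. First, Theorem~\ref{th:generic} needs site-dependent couplings, so it does not decide the case of an exactly uniform bulk. Second, Theorems~\ref{th:local} and~\ref{th:density} concern the mean density, and the proof of Theorem~\ref{th:local} uses real parameters at which one spin is conserved. Third, Theorems~\ref{th:whp} and~\ref{th:density} need the weak nonlocal term in \eqref{eq:pert}. Exponential accumulation for a typical strictly local chain remains open. By Lemma~\ref{lem:fast} it reduces to a question about the Hermitian problem: it suffices to find two levels whose relative velocity exceeds their distance by an exponential factor.

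\appendix

\section{The discriminant has no repeated factor}
\label{app:generic}

Let $P_L=\Di(K_L)$, with complex couplings. We prove by induction that
\begin{quote}
$P_L$ is nonzero, has no repeated factor, and each of its irreducible factors depends on $b_L$.
\end{quote}
This suffices for any admissible space. Indeed, factors of $\Di$ are homogeneous, so a repeated factor would restrict to a nonconstant repeated factor of $P_L$. A related induction over bonds is used for Jacobi matrices in Ref.~\onlinecite{Watanabe}.

The claim holds for $P_1=4(a_1+ib_1)(a_1-ib_1)$. Assume it for $L$. By the argument of Sec.~\ref{sec:braiding}, the eigenvalues $E_i$ of $K_L$ then have monodromy $S_N$.

\emph{Generic properties of $K_L$.} Let $Z_{ij}$ be the matrix elements of $Z=\sigma^z_L$ in the biorthogonal eigenbasis. Outside a proper algebraic set of couplings the spectrum is simple, and for $i\ne j$:
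\begin{enumerate}
\item $Z_{ij}Z_{ji}\ne0$;
\item $Z_{ii}\ne Z_{jj}$;
\item the differences $E_i-E_j$ are all distinct.
\end{enumerate}
For each condition, the product of the relevant expressions over all indices is a rational function of the couplings. If it vanished identically, so would one factor, and by monodromy so would all permutations of that factor. In case 1 this gives $[K_L,Z]=0$ for real couplings, which is false. In case 2 it gives $Z_{ii}=\tr Z/N=0$, contradicting $\tr K_LZ=Nb_L$. In case 3 we have a relation $\sum_ic_iE_i=0$ with $c_i\ne c_j$ for some $i,j$. Exchanging $i$ and $j$ then gives $E_i=E_j$, which is false.

\emph{Adding a spin.} Write
\begin{equation}
K_{L+1}=K_L+a\sigma^x+b\sigma^z+JZ\sigma^z,\quad h^2=a^2+b^2 .
\end{equation}
At $J=0$ the levels are $E_i\pm h$, so
\begin{equation}
P_{L+1}\big|_{J=0}=(4h^2)^N\,P_L^2\prod_{i<j}\big[(E_i-E_j)^2-4h^2\big]^2 .
\label{eq:decoupled}
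\end{equation}
This is nonzero. Let $Q$ be an irreducible factor of $P_{L+1}$. It is homogeneous, so $Q|_{J=0}$ is nonconstant and vanishes on a whole irreducible component of the zero set of \eqref{eq:decoupled}. We choose a convenient point on that component. Near it, $P_{L+1}$ is a nonvanishing function times the squared splittings $q$ of the colliding pairs. We compute these by first-order perturbation theory for the $2\times2$ blocks \cite{Kato}. There are three cases.

(i) \emph{A component of $h^2=0$.} Choose $K_L$ generic and $b\ne0$. There is one pair at each energy $E_i$, and it feels the longitudinal field $b+JZ_{ii}$. Hence
\begin{equation}
dq_i=8(a\,da+b\,db+bZ_{ii}\,dJ).
\end{equation}
By property 2 these linear forms are pairwise non-proportional. Each contains $db$.

(ii) \emph{A component of the last product in \eqref{eq:decoupled}.} This product has a constant leading coefficient in $b$. We may therefore choose $K_L$ and $a$ generic, and then $a,b,h\ne0$. By property 3 only one pair collides, say $E_i+h=E_j-h$. Its block is scalar at the chosen point, and the lowest-order term of $q$ is
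\begin{equation}
\ell^2+4(a^2/h^2)Z_{ij}Z_{ji}\,dJ^2,
\end{equation}
where $\ell=dE_i-dE_j+2\,dh+(b/h)(Z_{ii}+Z_{jj})\,dJ$. By property 1 this is a product of two non-proportional linear forms. Both contain $db$.

In both cases the lowest-order Taylor term of $Q$ is nonconstant and divides that of $P_{L+1}$. Thus $Q^2$ does not divide $P_{L+1}$, and $Q$ depends on $b$.

(iii) \emph{A component of $P_L=0$.} By the induction hypothesis we can choose $\partial P_L/\partial b_L\ne0$. Then $K_L$ has one colliding pair, whose squared splitting satisfies $\partial q/\partial b_L\ne0$. Choose $a,b,h\ne0$, with $2h$ not a difference of eigenvalues of $K_L$. The pair appears twice in $K_{L+1}$, and the two copies feel the fields $b_L\pm Jb/h$:
\begin{equation}
q_\pm=q(b_L\pm Jb/h)+O(J^2).
\end{equation}
The differentials $dq_\pm$ are non-proportional, so $Q^2$ does not divide $P_{L+1}$. Moreover $Q$ vanishes on one of the smooth hypersurfaces $q_\pm=0$. Each is a graph
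\begin{equation}
b_L=b_L^{(0)}\mp Jb/h+O(J^2),
\end{equation}
with $b_L^{(0)}$ a function of the other couplings of $K_L$. Since $\partial_b(b/h)=a^2/h^3\ne0$, the translates of this graph in the $b$ direction cover an open set. If $Q$ were independent of $b$, it would vanish identically. This completes the induction.

\section{Finding fast pairs}
\label{app:accumulation}

\emph{Proof of Theorem~\ref{th:local}.} Denote the couplings of $V$ by primes. At $x=-a_L/a_L'$ the transverse field on the last site vanishes, so $\sigma^z_L$ is conserved. Consider the event that
\begin{itemize}
\item $x$ lies in the middle third of $I$;
\item $|J_{L-1}|,|J'_{L-1}|\le\frac12$;
\item the moduli of all couplings other than $b_L,b'_L$ sum to at most $C_0L$.
\end{itemize}
For a large constant $C_0$ its probability is at least $c$, by Markov's inequality. Condition on these couplings, and put $b=b_L+xb_L'$. The density of $(b,b'_L)$ is bounded below on $[-2,2]^2$. On that square we can take $M=CL$ in the disc $|z-x|<y$.

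The levels at $x$ are $e_i^\pm\pm b$ for $i=1,\dots,N/2$. Here $e^\pm_i$ are the ordered eigenvalues of the remaining chain in the two sectors, and Weyl's inequality gives $|e_i^+-e_i^-|\le2$. Pair the two levels with the same $i$. Then
\begin{equation}
s=|e_i^+-e_i^-+2b|,\qquad v=|2b'_L+v_i|,
\end{equation}
where $v_i$ does not depend on $(b,b'_L)$. For $\delta\le1$, the conditions $s\le\delta$ and $v\ge1$ define a subset of the square of area at least $3\delta$. For $\delta=c'y/\log(L/y)$ with $c'$ small, they imply \eqref{eq:fast} with $r=y$. The mean number of disjoint fast pairs is thus at least $cN\delta$, and Lemma~\ref{lem:fast} gives the claim.

\emph{Velocities in the perturbed chain.} For $x\in[-1,1]$, the matrices
\begin{equation}
A_x=\frac{A+xB}{\sqrt{1+x^2}},\qquad B_x=\frac{B-xA}{\sqrt{1+x^2}}
\end{equation}
are independent copies of $A$. The matrix $H_\eps(x)$ depends only on $A_x$, while $B=(xA_x+B_x)/\sqrt{1+x^2}$. Given $H_\eps(x)$, the level velocities are therefore independent Gaussians, with variance at least $\eps^2/2N$. Whatever their means, each pair satisfies
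\begin{equation}
\mathbb P\big(v\ge\eps/2\sqrt N\;\big|\;H_\eps(x)\big)\ge0.6,
\label{eq:velocity}
\end{equation}
independently for disjoint pairs. On the event $\|A\|,\|B\|\le3$ we have $\|H_\eps(z)\|\le11\Lambda$ for $|z|\le2$. From now on $M=22\Lambda$.

\emph{Proof of Theorem~\ref{th:whp}.} Fix $x$, and condition on $H_\eps(x)$ with norm at most $M/2$. Group the ordered levels into $N/2$ disjoint adjacent pairs. Their distances sum to at most $M$, so at least $N/4$ of them have $s\le4M/N$. By \eqref{eq:velocity} and Hoeffding's inequality, at least $N/8$ of these have $v\ge\eps/2\sqrt N$, except with probability $e^{-N/200}$. For such a pair
\begin{equation}
2s\log\frac Ms\le\frac{8M}N\log N<\frac{125\Lambda L}N\le rv .
\end{equation}
Lemma~\ref{lem:fast} gives $N/16$ EPs within distance $r$ of $x$. A union bound over a grid of spacing $r$, which has at most $\sqrt N$ points, completes the proof.

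\section{Small gaps}
\label{app:gaps}

Here we prove Theorem~\ref{th:density}(a). We need a lower bound on the number of very small gaps that holds for every $H(x)$.

Write $H_\eps(x)=U\operatorname{diag}(E_1,\dots,E_N)U^\dagger$ with ordered levels. Put $t=\eps^2(1+x^2)$ and $d_i=(U^\dagger H(x)U)_{ii}\in[-\Lambda,\Lambda]$. With respect to Haar measure in $U$, the joint density is proportional to
\begin{equation}
\prod_{i<j}|E_i-E_j|^\beta\exp\Big[-\frac{\beta N}{4t}\sum_i(E_i^2-2E_id_i)\Big].
\label{eq:joint}
\end{equation}
Let $s_n=E_{n+1}-E_n$, $m=\lceil176\kappa^2\rceil$ and $s_*=4Mm/N$. Call the gap $n$ \emph{good} if
\begin{equation}
s_n\le s_*,\qquad s_n(d_{n+1}-d_n)\le\eps^2/N .
\end{equation}

\emph{Good gaps are frequent.} Suppose $\|H_\eps(x)\|\le M/2$, which has probability at least $\frac12$. Form at least $N/2m$ disjoint blocks of $m$ consecutive gaps. At least $N/4m$ blocks have total length at most $s_*$. If such a block had no good gap, then summing over it would give
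\begin{equation}
\sum_n(d_{n+1}-d_n)>\frac{\eps^2}N\sum_n\frac1{s_n}\ge\frac{\eps^2m^2}{Ns_*}\ge2\Lambda .
\end{equation}
This is impossible, since the left side telescopes. The mean number of good gaps is therefore at least $N/8m$.

\emph{Good gaps can be shrunk.} Condition on $U$, on $E_n+E_{n+1}$ and on all other levels. By \eqref{eq:joint}, the density of $s=s_n$ is
\begin{equation}
s^\beta g(s)\exp\big[\beta Ns(d_{n+1}-d_n)/4t\big].
\end{equation}
Here $g$ is nonincreasing, because each other level contributes a factor $(\text{const}-s^2/4)^\beta$. The good values of $s$ form an interval starting at zero, on which the exponent is at most $\frac12$. Replacing $s$ by $s\delta/s_*$ thus lowers the factor multiplying $s^\beta$ by at most $e^{-1/2}$. For $\delta\le s_*$ we obtain
\begin{equation}
\mathbb P(s_n\le\delta)\ge e^{-1/2}(\delta/s_*)^{\beta+1}\,\mathbb P(n\text{ is good}).
\end{equation}

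\emph{Counting EPs.} Take $\delta=c'\eps y/(L\sqrt N)$ with $c'$ small. In the stated range of $y$ we have $\delta\le s_*$ and $\log(M/\delta)\le CL+\log(1/c')$. A pair with $s\le\delta$ and $v\ge\eps/2\sqrt N$ is then fast for $r=y$. From any set of adjacent pairs we can keep half, so that they are disjoint. By \eqref{eq:velocity} and Lemma~\ref{lem:fast}, the mean number of EPs in $|z-x|<y$ is at least
\begin{equation}
c\,\frac N{\kappa^2}\Big(\frac{y\sqrt N}{\kappa^3L}\Big)^{\beta+1}-CNe^{-cN}.
\end{equation}
The last term accounts for $\max(\|A\|,\|B\|)>3$ and is negligible. Summing over $\lfloor|I|/2y\rfloor$ disjoint discs gives \eqref{eq:near}.

\section{The mean logarithm of the discriminant}
\label{app:potential}

The mean density of EPs is $\Delta\Phi_\eps/2\pi$, where
\begin{equation}
\Phi_\eps(z)=\E\log|\Di(H_\eps(z))| .
\end{equation}
This relation is also the starting point of Ref.~\onlinecite{Shapiro}. We study $\Phi_\eps$ by varying the covariance of the perturbation, as Hall and Ho did for characteristic polynomials \cite{HallHo}.

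Let $e_\alpha$ be an orthonormal basis of the real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices. Put $X=\sqrt{2/\beta N}\sum_\alpha\xi_\alpha e_\alpha$, where the $\xi_\alpha$ are independent centred complex Gaussians with $\E|\xi_\alpha|^2=t$ and $\E\xi_\alpha^2=p$. Define
\begin{equation}
F(H,t,p)=\E\log|\Di(H+X)|,\qquad T=\sum_{i\ne j}\lambda_{ij}^{-2},
\end{equation}
where $T$ is evaluated on the spectrum of $H+X$. The perturbation in \eqref{eq:pert} has $t=\eps^2(1+|z|^2)$ and $p=\eps^2(1+z^2)$.

\begin{lemma}
\label{lem:heat}
Let $|p|<t$, and let $H$ be a complex matrix, symmetric if $\beta=1$. For $\beta=1$, $F$ is independent of $p$. For $\beta=2$,
\begin{equation}
\partial_pF=\frac{\E T}{2N},\qquad|\E T|\le\frac{N^2}{t-|p|},
\label{eq:heat}
\end{equation}
where $\partial_p$ is the Wirtinger derivative.
\end{lemma}

\begin{proof}
Let $\partial_\alpha$ be the holomorphic derivative along $e_\alpha$, and let $\Box=\sum_\alpha\partial_\alpha^2$. The Gaussian heat equation gives $\partial_pF=\E\,\Box\log|\Di|/\beta N$, with $\Box$ acting in the sense of distributions.

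On functions of the spectrum, $\Box$ acts as $\sum_i\partial_i^2+\beta\sum_{i\ne j}\lambda_{ij}^{-1}\partial_i$. This is the radial Laplacian, continued analytically. Using $\sum_i(\sum_{j\ne i}\lambda_{ij}^{-1})^2=T$, we find for $\Di\ne0$
\begin{equation}
\Gamma:=\sum_\alpha(\partial_\alpha\Di)^2=4T\Di^2,\quad\Box\Di=(2\beta+2)T\Di .
\label{eq:box}
\end{equation}
Put $l_\eta=\frac12\log(|\Di|^2+\eta)$ and $\theta=|\Di|^2/(|\Di|^2+\eta)$. Then
\begin{equation}
\Box\,l_\eta=\big[(\beta+1)\theta-2\theta^2\big]T .
\label{eq:reg}
\end{equation}

For $\beta=1$, Eq.~\eqref{eq:reg} gives $|\Box\,l_\eta|=\frac14\chi\,\Delta l_\eta$. Here $\Delta$ is the full Laplacian in the matrix entries, and $\chi=|\Gamma|/\sum_\alpha|\partial_\alpha\Di|^2\le1$. We set $\chi=1$ where $\nabla\Di=0$, so that $\chi$ is upper semicontinuous. As $\eta\to0$, the positive measures $\Delta l_\eta$ converge weakly to $\Delta\log|\Di|$. By Appendix~\ref{app:generic}, $\Di$ has no repeated factor. The Poincar\'e--Lelong formula \cite{GH} then identifies the limit as a multiple of the area measure on $\{\Di=0,\ \nabla\Di\ne0\}$. On this set $\chi=0$, because \eqref{eq:box} gives $\Gamma=\Di\,\Box\Di$. Hence $\Box\,l_\eta\to0$ locally in $L^1$, and $\Box\log|\Di|=0$.

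For $\beta=2$ we use the Schur decomposition, whose Jacobian is $\prod_{i<j}|\lambda_{ij}|^2$ \cite{Ginibre}. It shows that $\E|T|<\infty$. Dominated convergence in \eqref{eq:reg} gives the first part of \eqref{eq:heat}.

For the second part, split $X$ into independent matrices with covariances $(|p|,p)$ and $(t-|p|,0)$. The latter has independent circular entries of variance $1/\omega=(t-|p|)/N$. Condition on the former and on the unitary factor of the Schur decomposition. The eigenvalues then have a smooth density
\begin{equation}
\varrho\propto\prod_{i<j}|\lambda_{ij}|^2\,e^{-\omega\sum_i|\lambda_i-d_i|^2}
\end{equation}
with fixed $d_i\in\mathbb C$. Let $y_i=\partial_i\log\varrho$. Almost everywhere,
\begin{equation}
\frac{\partial_i^2\varrho}\varrho=y_i^2-\sum_{j\ne i}\lambda_{ij}^{-2},\qquad
\frac{\partial_i\bar\partial_i\varrho}\varrho=|y_i|^2-\omega .
\end{equation}
Both expressions have mean zero. Thus $|\E\sum_{j\ne i}\lambda_{ij}^{-2}|\le\E|y_i|^2=\omega$, and summing over $i$ completes the proof.
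\end{proof}

\emph{Proof of Theorem~\ref{th:density}(b).} We compare $\Phi_\eps$ with the smooth function
\begin{equation}
\Psi_\eps(z)=F\big(H(z),\eps^2(1+|z|^2),0\big).
\end{equation}
For $|z|\le2$ one has $1-|p|/t\ge(\Im z)^2/16$. Integrating \eqref{eq:heat} gives
\begin{equation}
|\Phi_\eps-\Psi_\eps|\le N\log\frac t{t-|p|}\le2N\log\frac4{|\Im z|}.
\label{eq:compare}
\end{equation}

\emph{Step 1: a bound on the Laplacian.} Let $G(z,w)=F(H(z),e^w,0)$. Then $G(z,2\Re\zeta)=\E\log|\Di(H(z)+e^\zeta X)|$, with $X$ of covariance $(1,0)$. This function is plurisubharmonic in $(z,\zeta)$, and $G$ is convex and nondecreasing in $w$. Now $\Psi_\eps=G(z,w(z))$ with $w(z)=\log[\eps^2(1+|z|^2)]$, so
\begin{equation}
\begin{split}
\tfrac14\Delta\Psi_\eps={}&G_{z\bar z}+2\Re(G_{zw}w_{\bar z})+G_{ww}|w_z|^2\\
&+G_w\,w_{z\bar z}.
\end{split}
\end{equation}
The first line is the complex Hessian evaluated on the vector $(1,w_z)$, and is nonnegative. Since $w_{z\bar z}=(1+|z|^2)^{-2}$, convexity gives
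\begin{equation}
\Delta\Psi_\eps\ge c\,(\Psi_\eps-\Psi_{\eps/2})\ge0,\qquad|z|\le2 .
\label{eq:levi}
\end{equation}

\emph{Step 2: the real axis.} On Hermitian matrices $\Di\ge0$ and $T>0$. By \eqref{eq:box}, $\Box\log(\Di+\eta)$ is nonnegative and tends to $2T$. The heat equation and Fatou's lemma show that $F(H(x),t,t)$ grows in $t$ at a rate of at least $\E T/N$. As in Voiculescu's free Cram\'er--Rao inequality \cite{Voiculescu}, Cauchy--Schwarz gives
\begin{equation}
T\sum_i\lambda_i^2\ge\Big(\sum_{i\ne j}\frac{\lambda_i}{\lambda_{ij}}\Big)^2=\frac{d^2}4 .
\end{equation}
For $|x|\le1$ and $t\le2\eps^2$ we have $\E\sum_i\lambda_i^2\le3N\Lambda^2$. By Jensen's inequality the rate is at least $(N-1)^2/12\Lambda^2$. Therefore
\begin{equation}
\Phi_\eps(x)-\Phi_{\eps/2}(x)\ge\frac{(N-1)^2}{16\kappa^2}.
\label{eq:growth}
\end{equation}

\emph{Step 3: leaving the axis.} Every nonzero polynomial $P$ of degree at most $d$ satisfies
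\begin{equation}
\int_{\mathbb R}\Big|\log\Big|\frac{P(x+i\eta)}{P(x)}\Big|\Big|\,dx\le\pi d\,|\eta| ,
\end{equation}
as one sees by integrating each linear factor. Apply this to the discriminants of $H_\eps$ and $H_{\eps/2}$, and let $I'$ be the middle third of $I$. For $0<|\eta|\le1$, Eqs.~\eqref{eq:compare}, \eqref{eq:levi} and \eqref{eq:growth} yield
\begin{equation}
\int_{I'}\Delta\Psi_\eps(x+i\eta)\,dx\ge\frac{cN^2}{\kappa^2}-CN^2|\eta|-CN\log\frac4{|\eta|}.
\end{equation}
Choose a smooth function $0\le\varphi\le1$ supported in $I\times(-y,y)$, equal to one on $I'\times[-y/2,y/2]$, with $|\Delta\varphi|\le C/y^2$. Then
\begin{equation}
\begin{split}
2\pi n_I(y)&\ge\int\varphi\,\Delta\Psi_\eps+\int(\Phi_\eps-\Psi_\eps)\Delta\varphi\\
&\ge\frac{cN^2y}{\kappa^2}-CN^2y^2-\frac{CN}y\log\frac4y .
\end{split}
\end{equation}
In the stated range of $y$ the first term dominates, which proves \eqref{eq:far}.

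\section{Exact solution of the Gaussian pencils}
\label{app:exact}

For the GOE, Lemma~\ref{lem:heat} and homogeneity give, off the real axis,
\begin{equation}
\E\log|\Di(A+zB)|=\tfrac d2\log(1+|z|^2)+\text{const}.
\end{equation}
The axis has measure zero, so applying $\Delta/2\pi$ proves Theorem~\ref{th:exact}(a).

For the GUE, put $z=\tan(\vartheta+i\eta)$, so that the height is $Y=\tanh2\eta$. The discriminant of $A\cos(\vartheta+i\eta)+B\sin(\vartheta+i\eta)$ is a Laurent polynomial in $e^{2i(\vartheta+i\eta)}$. By Jensen's formula, the $\eta$-derivative of the $\vartheta$-average of its log-modulus counts the zeros with height in $(-Y,Y)$. This matrix has $t=\cosh2\eta$ and $p=1$. With $\tau=1/\cosh2\eta=\sqrt{1-Y^2}$ we obtain, as in Ref.~\onlinecite{Shapiro},
\begin{equation}
\mathcal N(Y)=Yd-2\tau Y\frac{d}{d\tau}F(0,1,\tau).
\label{eq:jensen}
\end{equation}
Rescale the matrix by $\sqrt N$. By Lemma~\ref{lem:heat}, the derivative in \eqref{eq:jensen} then equals $\E T$ in the elliptic Ginibre ensemble. Its eigenvalues have density $\propto\prod_{i<j}|\lambda_{ij}|^2\prod_i\nu(\lambda_i)$ \cite{FKS}, with
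\begin{equation}
\nu(\lambda)=\frac1{\pi Y}\exp\Big[-\frac{|\lambda|^2-\tau\Re\lambda^2}{Y^2}\Big].
\end{equation}
We write $\langle\cdot\rangle$ for the average with weight $\nu$. The orthonormal polynomials are generated by
\begin{equation}
\sum_m\phi_m(\lambda)\frac{u^m}{\sqrt{m!}}=e^{u\lambda-\tau u^2/2},
\label{eq:generating}
\end{equation}
and the eigenvalue density is that of the Slater determinant of $\phi_0,\dots,\phi_{N-1}$.

\emph{Relative coordinate.} As for Haldane's pseudopotentials \cite{Haldane}, put $\zeta=(\lambda_1+\lambda_2)/\sqrt2$ and $\xi=(\lambda_1-\lambda_2)/\sqrt2$. Then $\nu(\lambda_1)\nu(\lambda_2)=\nu(\zeta)\nu(\xi)$. By \eqref{eq:generating},
\begin{equation}
\phi_i(\lambda_1)\phi_j(\lambda_2)=\sum_mC^{ij}_m\,\phi_{i+j-m}(\zeta)\phi_m(\xi).
\end{equation}
The coefficients do not depend on $\tau$ and can be read off at $\tau=0$. Antisymmetrization keeps the odd $m$. After integrating over $\zeta$, the relative coordinate of a random pair of eigenvalues has density
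\begin{equation}
\sum_kw_k\,|\phi_{2k+1}(\xi)|^2\,\nu(\xi).
\label{eq:mixture}
\end{equation}
Hence $\E T=\frac d2\sum_kw_k\alpha_k$, where $\alpha_k=\langle|\phi_{2k+1}|^2\xi^{-2}\rangle$.

\emph{Computing $\alpha_k$.} For odd $m$, the function $\phi_m/\xi^2$ equals $\phi_m'(0)/\xi$ plus a polynomial of lower degree, which is orthogonal to $\phi_m$. Therefore
\begin{equation}
\alpha_k=(-\tau)^k(2k+1)!!\;h_k,
\end{equation}
where
\begin{equation}
h(u)=\big\langle e^{u\bar\xi-\tau u^2/2}/\xi\big\rangle=\sum_kh_ku^{2k+1}.
\end{equation}
Integration by parts gives $\langle(\xi-\tau\bar\xi)f\rangle=Y^2\langle\bar\partial f\rangle$. Applying this to the integrand of $h$, with $\bar\partial\xi^{-1}=\pi\delta(\xi)$, yields
\begin{equation}
\tau h'+uh=1-Ye^{-\tau u^2/2}.
\end{equation}
Comparing coefficients gives $\tau\alpha_0=1-Y$ and $\tau(\alpha_k-\alpha_{k-1})=-Y\gamma_k\tau^{2k}$. Thus $1-\tau\alpha_k=f_k(Y)$, and \eqref{eq:jensen} becomes \eqref{eq:gue}.

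\emph{Bounds and limits.} The identity $2k\gamma_k=(2k-1)\gamma_{k-1}$ gives
\begin{equation}
f_k(Y)=(2k+1)\gamma_k\int_0^Y(1-y^2)^k\,dy .
\label{eq:integral}
\end{equation}
Since $f_k(1)=1$ and $\gamma_k\le(2k+1)^{-1/2}$, the bound in part (b) follows.

The weights $w_k$ do not depend on $\tau$, so we may find their limit at $\tau=0$. There \eqref{eq:mixture} says that, given $k$, the variable $|\xi|^2$ has a Gamma distribution with mean and variance $2k+2$. The circular law \cite{Ginibre} gives $|\xi|^2/N\to R^2/2$ in distribution. Hence $k/N\to R^2/4$ under the weights $w_k$.

Finally, insert $(2k+1)\gamma_k\sim2\sqrt{k/\pi}$ in \eqref{eq:integral}. If $\sqrt NY\to u$, then $f_k\to\operatorname{erf}(uR/2)$. If $\sqrt NY\to0$, then $f_k/\sqrt NY\to R/\sqrt\pi$. Both quantities are bounded, so their means converge. With $\E R=128/45\pi$, this proves \eqref{eq:scaling} and \eqref{eq:onset}.

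\end{document}
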